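\documentclass[leqno,10pt]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Besse conjecture and isotropic curvature]{Besse conjecture with isotropic curvature conditions:\\ a short proof in the weakly PIC1 case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Besse conjecture predicts that a closed manifold with a nontrivial solution $(g,f)$ of the critical point equation is a round sphere. Hwang and Yun stated this for metrics of positive isotropic curvature, but Borghini and Mazzieri found a gap in their proof. We do not recover that statement in full. We prove the conjecture in every dimension $n\ge4$ when $M\times\mathbb R$ has nonnegative isotropic curvature, and also when $M$ has nonnegative isotropic curvature and satisfies one further inequality in at most two directions at each point. The proof is a single divergence identity with weight $(1+f)^3$. It also settles the case of nonnegative sectional curvature.
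\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected manifold of dimension $n$. Restrict the total scalar curvature $\int_M s_g\,dv_g$ to the metrics with unit volume and constant scalar curvature. The resulting variational problem leads to the \emph{critical point equation} (CPE)
\begin{equation}\label{cpe}
z=Ddf-(\Delta f)g-fr
\end{equation}
for a metric $g$ of constant scalar curvature $s$ and a function $f$. Here $r$ is the Ricci tensor and $z=r-\frac sn g$. A solution is \emph{nontrivial} if $f$ is not constant. The Besse conjecture \cite{Be} asserts that nontrivial solutions exist only on round spheres.

Earlier work treats locally conformally flat metrics \cite{La}, harmonic curvature \cite{YCH}, Bach-flat metrics \cite{QY}, and potentials with $f\ge-1$ \cite{Hw}. In dimension three, Baltazar \cite{Ba} proved the conjecture for nonnegative sectional curvature, and He \cite{He} for nonnegative Ricci curvature. For $n\ge4$, Yun and Hwang \cite{YH} recently treated nonnegative sectional curvature under the additional assumption ${\rm div}^4\mathcal W\ge0$ on the Weyl tensor.

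Our concern is isotropic curvature, introduced by Micallef and Moore \cite{MM}. For $n\ge4$, a metric has \emph{positive isotropic curvature} (PIC) if
$$
R_{1313}+R_{1414}+R_{2323}+R_{2424}-2R_{1234}>0
$$
for all orthonormal four-frames, and \emph{nonnegative isotropic curvature} if the weak inequality holds. Adding the inequality for the frame with $e_4$ reversed, we see that either condition implies
\begin{equation}\label{four}
K_{13}+K_{14}+K_{23}+K_{24}\ge0\quad\text{for all orthonormal four-frames},
\end{equation}
where $K_{ij}=K(e_i,e_j)$ is the sectional curvature. The metric is \emph{weakly PIC1} if $M\times\mathbb R$ has nonnegative isotropic curvature (see \cite{To}). In that case, (\ref{four}) for the frame $(e,\partial_t,v,w)$ shows that every unit vector $e$ tangent to $M$ satisfies
\begin{equation}\label{two}
K(e,v)+K(e,w)\ge0\quad\text{for all orthonormal } v,w\perp e.
\end{equation}

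The main theorem of Hwang and Yun \cite[Theorem 1.2]{HY} states that the Besse conjecture holds under PIC. Their argument relies on the inequality $|D\omega|^2\ge|\delta\omega|^2$ for $\omega=df\wedge i_{\nabla f}z$ \cite[Lemma 5.5]{HY}. Borghini and Mazzieri \cite{BM} found an error in its proof and gave counterexamples to the underlying estimate for skew-symmetric tensors. This does not disprove the theorem, but we know of no repair.

\emph{The present paper falls short of the full PIC statement.} Each of our two theorems has a curvature hypothesis that is not a pointwise consequence of PIC. That hypothesis is needed only on the set
$$
\Omega=\{x\in M: f(x)<-1\}.
$$

\begin{thm}\label{thmA}
Let $(g,f)$ be a nontrivial solution of (\ref{cpe}) on a closed connected manifold of dimension $n\ge4$. If (\ref{two}) holds for every unit vector at every point of $\Omega$, then $(M,g)$ is a round sphere. In particular, this is so if $g$ is weakly PIC1 or has nonnegative sectional curvature.
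\end{thm}

Among PIC metrics, this covers those with positive curvature operator and the pointwise strictly quarter-pinched ones. It also removes the assumption on ${\rm div}^4\mathcal W$ from \cite[Theorem 1.3]{YH}.

When the isotropic curvature is nonnegative, much less than (\ref{two}) in all directions is required. Let $\lambda_1\le\dots\le\lambda_n$ be the eigenvalues of $z$ at a point, with orthonormal eigenvectors $e_1,\dots,e_n$.

\begin{thm}\label{thmB}
Let $(g,f)$ be a nontrivial solution of (\ref{cpe}) with nonnegative isotropic curvature on a closed connected manifold of dimension $n\ge4$. Suppose that at each point of $\Omega$ one of the following holds.
\begin{itemize}
\item[(i)] The vector $e_1$ satisfies (\ref{two}) if $\lambda_1<\lambda_2$, and the vector $e_n$ satisfies (\ref{two}) if $\lambda_{n-1}<\lambda_n$.
\item[(ii)] $n=4$ and ${\rm tr}\,z^3\ge0$.
\end{itemize}
Then $(M,g)$ is a round sphere.
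\end{thm}

A condition similar to (ii) was used in dimension three by Li and Yu \cite{LY}.

The work closest to our method is \cite{YH}. The pointwise formulas of Section 2 appear there in essentially the same form, and related Bochner formulas occur in \cite{Ba,BR,He}. In \cite{YH} they are integrated over $M$ with weight $(1+f)^2$, which leaves a term involving ${\rm div}^4\mathcal W$. Our observation is that the unwanted Cotton terms cancel exactly for the weight $(1+f)^3$, and that the remaining terms have the right sign on $\Omega$.

No result of \cite{HY} is used, and neither level sets nor the harmonic curvature case enter. Beyond the standard curvature identities, the only result we quote is Obata's theorem \cite{Ob}: \emph{a complete connected Riemannian manifold of dimension at least two with a nonconstant solution of $Ddf=-fg$ is isometric to the unit sphere.} The Appendix shows why the full PIC statement needs a further idea.

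\medskip
\noindent{\bf Notations:} Components refer to an orthonormal frame, and in Sections 2 and 3 repeated tensor indices are summed. The squared norm of a tensor is the sum of the squares of all its components. Our sign convention is $K(e_i,e_j)=R(e_i,e_j,e_i,e_j)$, so that $r_{jl}=R_{ijil}$ and $D_iD_j\theta_k-D_jD_i\theta_k=R_{ijkl}\theta_l$ for a $1$-form $\theta$.

\section{Preliminaries}

The trace of (\ref{cpe}) is $\Delta f=-\frac s{n-1}f$, so $s>0$ for a nontrivial solution. The equation and our hypotheses are invariant under scaling of $g$. We may therefore drop the volume constraint and assume $s=n(n-1)$. With $u=1+f$, we then have $\Omega=\{u<0\}$ and
\begin{equation}\label{hess}
u_{ij}=uz_{ij}+(1-u)g_{ij},\qquad \Delta u=n(1-u).
\end{equation}

\subsection{Cotton tensor}
Since $s$ is constant, the Cotton tensor is $C_{ijk}=D_iz_{jk}-D_jz_{ik}$, and the contracted Bianchi identities read
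\begin{equation}\label{bianchi}
D_iz_{ij}=0,\qquad D_iR_{ijkl}=C_{klj}.
\end{equation}
Put $J=z_{jk}D_iC_{ijk}$. As $C$ is skew in its first two indices,
\begin{equation}\label{divC}
D_i(C_{ijk}z_{jk})=J+\tfrac12|C|^2.
\end{equation}

\subsection{The function $Q$}
Curvature will enter only through
$$
Q=r_{jl}z_{lk}z_{jk}+R_{ijkl}z_{il}z_{jk}
={\rm tr}\,z^3+(n-1)|z|^2+R_{ijkl}z_{il}z_{jk}.
$$
In an eigenframe of $z$ this becomes
\begin{equation}\label{Q}
Q=\sum_{i\ne j}K_{ij}(\lambda_j^2-\lambda_i\lambda_j)=\sum_{i<j}K_{ij}(\lambda_i-\lambda_j)^2.
\end{equation}
The Ricci identity and (\ref{bianchi}) give $D_iD_jz_{ik}=r_{jl}z_{lk}+R_{ijkl}z_{il}$. Hence $J=z_{jk}\Delta z_{jk}-Q$, which is the classical Bochner formula (cf. \cite{BE})
\begin{equation}\label{bochner}
D_i(z_{jk}D_iz_{jk})=|Dz|^2+J+Q.
\end{equation}
The CPE supplies a second relation between $J$ and $Q$.

\begin{lem}[cf. {\cite[Section 4]{YH}}]\label{lemJ}
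If (\ref{hess}) holds, then
$$
uJ+u_iz_{jk}(D_iz_{jk}+2C_{ijk})=uQ-n|z|^2.
$$
\end{lem}

\begin{proof}
Inserting (\ref{hess}) into $D_iu_{jk}-D_ju_{ik}=R_{ijkl}u_l$ gives
$$
uC_{ijk}+u_i(z_{jk}-g_{jk})=u_j(z_{ik}-g_{ik})+R_{ijkl}u_l.
$$
Apply $D_i$ and contract with $z_{jk}$. By (\ref{hess}), (\ref{bianchi}) and ${\rm tr}\,z=0$, the four terms become
\begin{align*}
z_{jk}D_i(uC_{ijk})&=uJ+u_iC_{ijk}z_{jk},\\
z_{jk}D_i\big(u_i(z_{jk}-g_{jk})\big)&=n(1-u)|z|^2+u_iz_{jk}D_iz_{jk},\\
z_{jk}D_i\big(u_j(z_{ik}-g_{ik})\big)&=u\,{\rm tr}\,z^3-u|z|^2+(1-u)|z|^2,\\
z_{jk}D_i(R_{ijkl}u_l)&=-u_iC_{ijk}z_{jk}+uR_{ijkl}z_{il}z_{jk}-(1-u)|z|^2.
\end{align*}
The last two lines add up to $uQ-nu|z|^2-u_iC_{ijk}z_{jk}$. Equating this with the sum of the first two proves the lemma.
\end{proof}

\section{CPE with $Q\ge0$}

The following identity is the main step. It holds without any curvature assumption.

\begin{lem}\label{key}
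Every nontrivial solution of the CPE with $s=n(n-1)$ satisfies
\begin{equation}\label{int}
\int_\Omega\Big[\,|u|^3\big(|Dz|^2+|C|^2+4Q\big)+3n\,u^2|z|^2\Big]\,dv_g=0.
\end{equation}
\end{lem}

\begin{proof}
Let $X_i=z_{jk}(D_iz_{jk}+2C_{ijk})$. By (\ref{divC}), (\ref{bochner}) and Lemma~\ref{lemJ},
$$
{\rm div}\,X=|Dz|^2+|C|^2+Q+3J,\qquad
\langle\nabla u,X\rangle=u(Q-J)-n|z|^2.
$$
So $J$ cancels in $u^3\,{\rm div}\,X+3u^2\langle\nabla u,X\rangle$, and
$$
{\rm div}(u^3X)=u^3\big(|Dz|^2+|C|^2+4Q\big)-3n\,u^2|z|^2.
$$
The vector field $\min(u,0)^3X$ is $C^1$ on $M$, and its divergence vanishes outside $\Omega$. The divergence theorem on $M$ now gives (\ref{int}).
\end{proof}

\begin{thm}\label{thmQ}
Let $(g,f)$ be a nontrivial solution of the CPE on a closed connected manifold. If $Q\ge0$ on $\Omega$, then $(M,g)$ is a round sphere.
\end{thm}

\begin{proof}
By Lemma~\ref{key}, $z=0$ on $\Omega$. Thus $u|z|^2\ge0$ on all of $M$, and we can finish as in \cite{Hw}. By (\ref{hess}) and (\ref{bianchi}), $D_i(z_{ij}u_j)=u|z|^2$, so $\int_Mu|z|^2\,dv_g=0$. Hence $uz\equiv0$, and (\ref{hess}) reduces to $Ddf=-fg$. Obata's theorem applies.
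\end{proof}

\section{Proof of Theorem~\ref{thmA}}

It remains to determine the sign of $Q$, which is a question of algebra at one point.

\begin{lem}\label{alg}
Let $n\ge4$. If (\ref{four}) and condition {\rm(i)} of Theorem~\ref{thmB} hold at a point, then $Q\ge0$ there.
\end{lem}

\begin{proof}
For $1\le p\le q\le n-1$, put
$$
d_p=\lambda_{p+1}-\lambda_p\ge0,\qquad S_{p,q}=\sum_{i\le p}\ \sum_{j>q}K_{ij}.
$$
Substituting $\lambda_j-\lambda_i=d_i+\dots+d_{j-1}$ into (\ref{Q}), we get
\begin{equation}\label{gaps}
Q=\sum_pS_{p,p}\,d_p^2+2\sum_{p<q}S_{p,q}\,d_pd_q.
\end{equation}
If $2\le p\le q\le n-2$, then (\ref{four}) gives
$$
(p-1)(n-q-1)S_{p,q}=\sum_{i<i'\le p}\ \sum_{q<j<j'}\big(K_{ij}+K_{ij'}+K_{i'j}+K_{i'j'}\big)\ge0.
$$
The terms of (\ref{gaps}) with $p=1$ vanish unless $d_1>0$. If $d_1>0$ and $q\le n-2$, then (\ref{two}) for $e_1$ gives
$$
(n-q-1)S_{1,q}=\sum_{q<j<j'}(K_{1j}+K_{1j'})\ge0.
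$$
In the same way, using $e_n$, the terms with $q=n-1$ and $p\ge2$ are nonnegative.

Therefore the only term of (\ref{gaps}) that can be negative is $2K_{1n}d_1d_{n-1}$. Suppose that it is. Then $d_1,d_{n-1}>0$ and $K_{1n}=-\kappa<0$. By (\ref{two}) for $e_1$ and $e_n$, we have $K_{1j}\ge\kappa$ and $K_{jn}\ge\kappa$ for $1<j<n$. So $S_{1,1}$ and $S_{n-1,n-1}$ are both at least $(n-3)\kappa\ge\kappa$, and
\[
Q\ge\kappa d_1^2+\kappa d_{n-1}^2-2\kappa d_1d_{n-1}\ge0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
At a point of $\Omega$, every unit vector satisfies (\ref{two}). This gives condition (i), and adding two instances of (\ref{two}) gives (\ref{four}). By Lemma~\ref{alg}, $Q\ge0$ on $\Omega$, and Theorem~\ref{thmQ} applies.
\end{proof}

\section{CPE with nonnegative isotropic curvature}

In dimension four, isotropic curvature controls $Q$ up to a term that depends only on the Ricci tensor.

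\begin{lem}\label{dim4}
If $n=4$ and (\ref{four}) holds at a point, then $Q\ge2\,{\rm tr}\,z^3$ there.
\end{lem}

\begin{proof}
Put $b_k=\lambda_1+\lambda_k$ for $k=2,3,4$. Since $\sum_i\lambda_i=0$,
$$
\lambda_1-\lambda_2=b_3+b_4,\qquad \lambda_3-\lambda_4=b_3-b_4,\qquad {\rm tr}\,z^3=3b_2b_3b_4.
$$
Also $K_{12}-K_{34}=\frac12(r_{11}+r_{22}-r_{33}-r_{44})=b_2$. Hence
$$
K_{12}(\lambda_1-\lambda_2)^2+K_{34}(\lambda_3-\lambda_4)^2=(K_{12}+K_{34})(b_3^2+b_4^2)+2b_2b_3b_4.
$$
Summing over the cyclic permutations of $(2,3,4)$, we obtain
$$
Q=\sum_{\rm cyclic}(K_{13}+K_{14}+K_{23}+K_{24})\,b_2^2+2\,{\rm tr}\,z^3.
$$
The sum is nonnegative by (\ref{four}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Nonnegative isotropic curvature implies (\ref{four}). At each point of $\Omega$ we thus have $Q\ge0$, by Lemma~\ref{alg} in case (i) and by Lemma~\ref{dim4} in case (ii). Theorem~\ref{thmQ} applies.
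\end{proof}

\section{Appendix}

The proofs above do not depend on this section. Here we show that PIC and the CPE alone do not force $z=0$ on a relatively compact component of $\{f<-1\}$. We use the warped products of Kobayashi \cite{Ko} and Lafontaine \cite{La}, with a potential of the kind studied by Miao and Tam \cite{MT}.

Let $n\ge4$. The metric $g=dt^2+\rho(t)^2g_{\mathbb S^{n-1}}$ on $\mathbb R\times\mathbb S^{n-1}$ has $s=n(n-1)$ exactly when
\begin{equation}\label{rho}
2\rho\rho''+(n-2)(\rho'^2-1)+n\rho^2=0.
\end{equation}
The first integral $\rho^{n-2}(1-\rho^2-\rho'^2)$ has a nondegenerate maximum at the equilibrium $\rho_0=\sqrt{(n-2)/n}$. Take $\rho'(0)=0$ and $\rho(0)$ slightly less than $\rho_0$. Then $\rho$ is even and periodic, with $\rho''(0)>0$, and at its first positive maximum point $T$ we have $\rho'(T)=0$ and $\rho''(T)<0$. The curvature of $g$ is uniformly close to that of a round cylinder, so $g$ has PIC.

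Let $u(t)$ be the even solution of
$$
u''+(n-1)\frac{\rho'}\rho u'=n(1-u),\qquad u(0)=-\frac{\rho(0)}{\rho''(0)}<0,
$$
and put $E=\rho'u'-\rho''u-\rho$. Differentiating (\ref{rho}) gives $\rho'''+(n-1)\rho'\rho''/\rho+n\rho'=0$, and so $E'=-(n-1)(\rho'/\rho)E$. Since $E(0)=0$, we have $E\equiv0$.

The equation for $u$ is the trace of the Hessian equation in (\ref{hess}). Given this, and $r(\partial_t,\partial_t)=-(n-1)\rho''/\rho$, its $(\partial_t,\partial_t)$ component is equivalent to $E=0$. By rotational symmetry, $f=u-1$ solves the CPE. Moreover $u(\pm T)=-\rho(T)/\rho''(T)>0$. Hence the component of $\{f<-1\}$ containing $\{t=0\}$ is relatively compact. It is not Einstein, because $s>0$ while $r(\partial_t,\partial_t)<0$ at $t=0$.

\begin{rem}
The example is not closed, so it does not contradict \cite[Theorem 1.2]{HY}. It shows that a proof of that statement cannot work within one component of $\Omega$, as Lemma~\ref{key} does.

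It also bears on a second step in \cite{HY}. The proof of \cite[Theorem 3.6]{HY} excludes a compact totally geodesic hypersurface of minima of $f$ with negative normal Ricci curvature, by an argument carried out on that hypersurface alone. The slice $\{t=0\}$ is such a hypersurface within its component of $\{f<-1\}$. That step therefore also needs an additional global argument.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Ba} H. Baltazar, \emph{On critical point equation of compact manifolds with zero radial Weyl curvature}, Geom. Dedicata 202 (2019), 337--355.

\bibitem{BR} H. Baltazar and E. Ribeiro Jr., \emph{Remarks on critical metrics of the scalar curvature and volume functionals on compact manifolds with boundary}, Pacific J. Math. 297 (2018), 29--45.

\bibitem{BE} M. Berger and D. Ebin, \emph{Some decompositions of the space of symmetric tensors on a Riemannian manifold}, J. Differential Geom. 3 (1969), 379--392.

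\bibitem{Be} A. L. Besse, \emph{Einstein Manifolds}, Springer, 1987.

\bibitem{BM} S. Borghini and L. Mazzieri, \emph{Counterexamples to a divergence lower bound for the covariant derivative of skew-symmetric 2-tensor fields}, Ann. Global Anal. Geom. 63 (2023), Paper No. 18.

\bibitem{He} H. He, \emph{Critical metrics of the volume functional on three-dimensional manifolds}, Math. Nachr. 296 (2023), 2838--2849.

\bibitem{Hw} S. Hwang, \emph{Critical points of the total scalar curvature functional on the space of metrics of constant scalar curvature}, Manuscripta Math. 103 (2000), 135--142.

\bibitem{HY} S. Hwang and G. Yun, \emph{Besse conjecture with positive isotropic curvature}, Ann. Global Anal. Geom. 62 (2022), 507--532. Statement numbers refer to arXiv:2103.15482.

\bibitem{Ko} O. Kobayashi, \emph{A differential equation arising from scalar curvature function}, J. Math. Soc. Japan 34 (1982), 665--675.

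\bibitem{La} J. Lafontaine, \emph{Sur la g\'eom\'etrie d'une g\'en\'eralisation de l'\'equation diff\'erentielle d'Obata}, J. Math. Pures Appl. 62 (1983), 63--72.

\bibitem{LY} T. Li and J. Yu, \emph{Rigidity of critical point metrics under some Ricci curvature constraints}, arXiv:2603.10645.

\bibitem{MT} P. Miao and L.-F. Tam, \emph{Einstein and conformally flat critical metrics of the volume functional}, Trans. Amer. Math. Soc. 363 (2011), 2907--2937.

\bibitem{MM} M. Micallef and J. D. Moore, \emph{Minimal two-spheres and the topology of manifolds with positive curvature on totally isotropic two-planes}, Ann. of Math. 127 (1988), 199--227.

\bibitem{Ob} M. Obata, \emph{Certain conditions for a Riemannian manifold to be isometric with a sphere}, J. Math. Soc. Japan 14 (1962), 333--340.

\bibitem{QY} J. Qing and W. Yuan, \emph{A note on static spaces and related problems}, J. Geom. Phys. 74 (2013), 18--27.

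\bibitem{To} P. M. Topping, \emph{Ricci flow and PIC1}, arXiv:2309.00596.

\bibitem{YCH} G. Yun, J. Chang and S. Hwang, \emph{Total scalar curvature and harmonic curvature}, Taiwanese J. Math. 18 (2014), 1439--1458; erratum, 20 (2016), 699--703.

\bibitem{YH} G. Yun and S. Hwang, \emph{Rigidity of positively curved vacuum static spaces}, arXiv:2610.11726.

\end{thebibliography}

\end{document}
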